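\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tube}{\mathrm{tube}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The concentration problem in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The concentration problem asks which sets of given measure have the smallest
$r$-neighborhood. In a projective space the natural candidates are the tubes around
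projective subspaces. We solve the problem in the real projective plane, for every
measure and every radius. Tubes are optimal up to a critical radius
$r_0\approx 67.9^\circ$. Beyond it, on an interval of measures, they are beaten by an
explicit family of lenses, and these lenses are optimal. We also prove that tubes fail,
by an unbounded factor, in every real or complex projective space of dimension
$n\ge2$. The failure starts no later than the concentration scale $r\asymp n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
By a theorem of L\'evy and Schmidt \cite{Schmidt,FLM}, among subsets of the round sphere
with given measure, caps have the smallest $r$-neighborhood for every $r>0$. Many
functions to which this theorem is applied depend only on the line spanned by their
argument. The sharp concentration inequality for such functions is a statement about a
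projective space.

There, caps have to be supplemented by the tubes around projective subspaces of every
dimension. A conjecture of Berger, Burago and Zalgaller, and Ros \cite{Berger,BZ,Ros}
predicts that tubes minimize perimeter under a volume constraint. We are concerned with
the corresponding question for neighborhoods.\footnote{We recall this formulation being
raised in \cite[Chapter 5]{AS}. We have not been able to check the wording there, so we
state the question independently.}

\begin{itemize}
\item[(Q)] {\it Given $r$ and $a$, is there always a tube among the sets of measure $a$
with the smallest $r$-neighborhood? If not, which sets take their place?}
\end{itemize}

On the sphere one passes from perimeters to neighborhoods by integration, since a
neighborhood of a cap is again a cap. In a projective space the best tube changes its
core as the volume grows, and integration across such a change gives a bound that is not
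sharp. Thus (Q) is a separate problem even where the isoperimetric problem is solved. To
our knowledge it has been answered only in the projective lines, which are spheres.

We show that the first part of (Q) has a negative answer in every other real or complex
projective space, and we answer the second part in the real projective plane.

\subsection{Statement of the main theorems}
Let $\F$ be $\R$ or $\C$, and set $d=\dim_\R\F$ and $N=d(n+1)$. We identify subsets of
$\FP^n$ with subsets of the unit sphere of $\F^{n+1}$ that are invariant under unit
scalars. The distance is $\dist(x,y)=\arccos|\langle x,y\rangle|$, and $\mu$ is the
uniform probability measure. Two Borel sets are {\it $r$-separated} if their distance is
at least $r$. For $0<r<\pi/2$ and $0<a\le1$, the {\it concentration profile} is
\[
P_r(a):=\sup\big\{\mu(B):\ A,B\text{ are $r$-separated},\ \mu(A)\ge a\big\}\,.
\]
Thus $1-P_r(a)$ is the infimum of the measures of open $r$-neighborhoods of sets of
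measure at least $a$. A set attaining it is called {\it extremal}. The {\it tubes} are
the isometric copies of
\[
T_{j,s}:=\big\{|x_0|^2+\dots+|x_{j-1}|^2\le\sin^2s\big\}\,,\qquad
1\le j\le n\,,\quad 0\le s\le\pi/2\,.
\]
We write $P_r^\tube(a)$ for the same supremum with $A$ restricted to tubes.

In $\RP^2$ a tube is either a cap ($j=2$) or a band ($j=1$). Define a decreasing
function $K_r$ on $[0,1]$ by
\[
K_r(1-\cos\tau):=\cos(\tau+r)\,,\qquad 0\le\tau\le\pi/2\,,
\]
and let $\widetilde K_r:[0,\cos r]\to[0,1-\sin r]$ be the inverse of its restriction to
$[0,1-\sin r]$. The complement of the $r$-neighborhood of a cap of measure
$a\le1-\sin r$ has measure $K_r(a)$. For a band of measure $a\le\cos r$ it has measure
$\widetilde K_r(a)$.

For $0<\om<s<\pi/2$ we introduce the {\it lens}
\[
E_{\om,s}:=\big\{x\in\RP^2:\ |x_0|\cos\om-|x_1|\sin\om\ge\cos s\big\}\,.
\]
It is the projection of the intersection of two spherical caps of radius $s$ whose
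centers are $2\om$ apart. Given $r$ and $s\in(\pi/2-r,\pi/2)$, set
\begin{equation}\label{critical}
s':=\pi-r-s\,,\qquad \om(s):=\arctan\sqrt{\frac{\tan s}{\tan s'}}\,.
\end{equation}
We shall see that the measure of $E_{\om(s),s}$ is
\begin{equation}\label{ell}
\ell_r(s):=1-\frac2\pi\Big(\arccos\sqrt{\cot r\cot s}
+\cos s\,\arccos\sqrt{\cot s\cot s'}\Big)\,.
\end{equation}

\begin{thm}\label{main}
The equation
\begin{equation}\label{r0}
\ell_r\Big(\frac{\pi-r}2\Big)=m_r\,,\qquad\text{where}\quad
m_r:=\frac12\Big(1-\tan\frac r2\,\sqrt{1+2\cos r}\Big)\,,
\end{equation}
has exactly one solution $r_0\in(0,\pi/2)$. In $\RP^2$ we have $P_r(a)=0$ for
$a\ge\cos r$, and for $0<a<\cos r$ the following holds.
\begin{enumerate}
\item[(i)] If $r\le r_0$, then caps are extremal for $a\le m_r$ and bands are extremal
for $a\ge m_r$.
\item[(ii)] If $r>r_0$, then the equation $\ell_r(s')=K_r(\ell_r(s))$ has exactly one
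solution $s_1$ with $\pi/2-r<s_1<(\pi-r)/2$. The function $\ell_r$ maps $[s_1,s_1']$
increasingly onto an interval $[a_1,a_2]$. Caps are extremal for $a\le a_1$, and bands
are extremal for $a\ge a_2$. In between, the lenses $E_{\om(s),s}$ are extremal:
\[
P_r\big(\ell_r(s)\big)=\ell_r(\pi-r-s)\,,\qquad\forall\,s\in[s_1,s_1']\,.
\]
For $a_1<a<a_2$ no tube is extremal.
\end{enumerate}
\end{thm}

\begin{rem}
Numerically, $r_0\approx1.185$, or about $67.9^\circ$. For $r=80^\circ$, the largest
common measure of two $r$-separated sets is about $0.0160$, while tubes reach only about
$0.0130$. No numerical computation enters the proofs.
\end{rem}

Our second theorem holds in every dimension, with a constant that does not depend on the
dimension.

\begin{thm}\label{high}
There is a universal constant $C_0$ with the following property. Consider $\FP^n$ with
$n\ge2$, and set $t:=\sqrt N\tan r$. If
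\begin{equation}\label{range}
t\ge C_0\qquad\text{and}\qquad
\Big(\frac{C_0\log t}{t}\Big)^{2d}\le a\le\frac1{C_0\,t^d}\,,
\end{equation}
then
\[
P_r(a)\ge\frac{\cos^{N-2}r}{C_0\,a\,t^2}\,,\qquad\text{while}\qquad
P_r^\tube(a)\le 2\,t^{d-2}\cos^{N-2}r\,.
\]
\end{thm}

\begin{rem}
With $a=t^{-3d/2}$ and $t$ large, tubes lose a factor of at least $t^{d/2}/(2C_0)$. So
they fail to be extremal, for some measure, whenever $\sqrt n\tan r$ exceeds a universal
constant. For fixed $t$ the measure $a$ does not depend on $n$.
\end{rem}

The theorem has a Gaussian counterpart. Let $\gamma$ be the standard Gaussian measure on
$\R^m$, and let $A_t$ be the open Euclidean $t$-neighborhood of $A$.

\begin{cor}\label{gauss}
Let $m\ge2$, and let $t$ and $a$ satisfy \eqref{range} with $d=1$. There is a set
$A=-A\subset\R^m$ with $\gamma(A)\ge a$ and $1-\gamma(A_t)\ge e^{-t^2/2}/(C_0at^2)$. On
the other hand, if $\gamma(A)\ge a$ and $A$ is a round cylinder
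$\{z_1^2+\dots+z_k^2\le\rho^2\}$ or the complement of one, then
$1-\gamma(A_t)\le2e^{-t^2/2}/t$.
\end{cor}

\begin{rem}
Theorem \ref{main} determines the profile and exhibits an extremal set for each $(r,a)$.
It does not list all extremal sets. Outside $\RP^2$ we do not determine the exact
profile. Remark \ref{boxes} gives its order of magnitude as $r\to\pi/2$.
\end{rem}

\subsection{Relations with other extremal problems}
The isoperimetric problem is classical in $\RP^2$, and was solved in $\RP^3$ by Ritor\'e
and Ros \cite{RR}. Real projective spaces of arbitrary dimension are the subject of
Viana's paper \cite{Viana}. Ellis and Leader \cite{EL} proved a discrete analogue, and
pointed out that the conjectured continuous minimizers are not nested. These works
concern the limit $r\to0$. Our theorems neither use nor contradict them.

In Gauss space, the isoperimetric problem for symmetric sets was posed by Barthe
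\cite{Barthe}. The expected minimizers are round cylinders and their complements
\cite{Heilman}, and Milman \cite{Milman} has recently confirmed this in the plane.
Corollary \ref{gauss} shows that the same sets do not solve the concentration problem,
already in the plane.

It is known that the Blaschke--Santal\'o inequality improves concentration for symmetric
sets; see for instance \cite{Lehec}. In our setting it gives $P_r(a)\le\cos^Nr/a$ (Lemma
\ref{santalo}). Its invariance under linear maps also explains why tubes fail. For large
$r$ it is nearly saturated by a continuum of differently shaped sets, whereas tubes come
in only $n$ shapes.

\subsection{Description of the proofs}
The proof of Theorem \ref{main} is a chain of comparisons between pairs of separated
sets, and needs no regularity theory. We first cut the sphere into eight octants that
share the first set equally, and keep the octant containing most of the second set. This
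reduction was used for Gaussian perimeter in \cite{Milman}, where the equipartition is
derived from a theorem of Musin. We then compress the two sets toward two different
vertices of the octant. Compressions are a standard tool \cite{BL}. Related circular
rearrangements of unconditional sets are due to Barchiesi, Cagnetti and Julin; see the
account in \cite{Milman}.

The main step comes next. After compression, each set contains an arc of one side of the
octant. The great circle through the far ends of these two arcs, together with the third
side, bounds a lune containing both sets. Each arc shields the triangle of the lune
lying behind it, so that triangle can be added to the corresponding set without
affecting the separation. In a lune, caps centered at the two vertices are optimal.
Cutting these caps back to the octant produces two lenses. When the cut loses area, a
monotonicity argument shows that tubes already do at least as well. This leaves a
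problem in two real variables, which we solve explicitly.

For Theorem \ref{high} we test the profile with a set that is thin in two directions, at
two different scales. Tubes of codimension one are estimated directly. All the other
tubes can be shrunk a little while keeping a fixed fraction of their measure, and the
Blaschke--Santal\'o bound for the shrunken tube then gives the required gain.

\subsection{Organization of the paper}
Section \ref{sec reduction} contains the equipartition and the compressions. The lune is
constructed in Section \ref{sec lune}, and Section \ref{sec lenses} completes the proof
of Theorem \ref{main}. Section \ref{sec high}, which can be read independently, proves
Theorem \ref{high} and Corollary \ref{gauss}.

\section{Reduction to anchored pairs in an octant}\label{sec reduction}

Throughout Sections \ref{sec reduction}--\ref{sec lenses} we work on $S^2$. Unless $r$
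is explicitly varied, it is fixed in $(0,\pi/2)$. We set
\[
\Om:=\{x\in S^2:\ x_0,x_1,x_2\ge0\}\,,\qquad \nu:=8\mu\,,
\]
so that $\nu(\Om)=1$. For subsets of $S^2$ that are not symmetric, separation refers to
the spherical distance. On $\Om$ it agrees with the projective distance.

\begin{defn}
A pair $(A,B)$ of compact subsets of $\Om$ is {\it anchored} if there are
$\alpha,\beta\in(0,\pi/2]$ such that
\begin{equation}\label{anchored}
\begin{split}
\Om\cap\{x_1=0,\ x_0\ge\cos\alpha\}&\subset A\subset\{x_0\ge\cos\alpha\}\,,\\
\Om\cap\{x_0=0,\ x_1\ge\cos\beta\}&\subset B\subset\{x_1\ge\cos\beta\}\,.
\end{split}
\end{equation}
\end{defn}

The following equipartition lemma is known; see \cite[Section 2]{Milman}. We include a
short parity proof, of the kind used in \cite{HMS}.

\begin{lem}\label{equi}
If $A=-A\subset S^2$ is a Borel set, then in a suitable orthonormal basis each of the
eight octants contains one eighth of the measure of $A$.
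\end{lem}

\begin{proof}
Let $\Gamma\subset SO(3)$ be the group of signed permutation matrices of determinant
one, and let $W$ be the three-dimensional space of symmetric $3\times3$ matrices with
zero diagonal. For $g\in SO(3)$ with columns $g_0,g_1,g_2$, define $\Phi(g)\in W$ by
\[
\Phi(g)_{ij}:=\int_A\sgn\langle x,g_i\rangle\,\sgn\langle x,g_j\rangle\,d\mu\,,
\qquad i\ne j\,.
\]
The map $\Phi$ is continuous, and $\Phi(gh)=h^T\Phi(g)h$ for $h\in\Gamma$. It is
therefore a section of a vector bundle of rank three over the closed three-manifold
$SO(3)/\Gamma$.

A second section is the off-diagonal part of $g^TMg$, where $M$ is diagonal with
distinct entries. It vanishes exactly on $\Gamma$, which is a single point of the
quotient. This zero is transversal, because the differential at the identity sends a
skew matrix $X$ to the matrix with entries $(M_{ii}-M_{jj})X_{ij}$. Hence the Euler
number of the bundle is nonzero modulo $2$, and $\Phi$ has a zero $g$.

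In the basis $g$, the indicator of an octant equals $\frac18\prod_i(1\pm\sgn x_i)$
almost everywhere. Expand the product and integrate over $A$. The terms of odd degree
vanish because $A=-A$, and those of degree two vanish because $\Phi(g)=0$.
\end{proof}

\begin{prop}\label{reduction}
Let $A,B\subset\RP^2$ be $r$-separated sets of positive measure. Then there is an
anchored $r$-separated pair $(A',B')$ in $\Om$ with $\nu(A')\ge\mu(A)$ and
$\nu(B')\ge\mu(B)$.
\end{prop}

\begin{proof}
{\it Step one: passing to an octant.} Choose coordinates as in Lemma \ref{equi}. After
changing their signs, we may assume that $\Om$ contains at least one eighth of the
measure of $B$. Let $\mathcal K$ be the family of $r$-separated pairs $(A',B')$ of
compact subsets of $\Om$ with $\nu(A')\ge\mu(A)$ and $\nu(B')\ge\mu(B)$. It is nonempty,
since it contains the pair formed by the closures of $A\cap\Om$ and $B\cap\Om$.

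The integral of a non-negative continuous function over a compact set is upper
semicontinuous under Hausdorff convergence. Hence $\mathcal K$ is compact, and
\[
J(A',B'):=\int_{A'}(1+x_0-x_1)\,d\nu+\int_{B'}(1-x_0+x_1)\,d\nu
\]
attains its maximum on $\mathcal K$. From now on $(A,B)$ denotes a maximizer.

\medskip
\noindent{\it Step two: compression.} Parametrize $\Om$ by
\[
x=\big(h,\sqrt{1-h^2}\cos\theta,\sqrt{1-h^2}\sin\theta\big)\,,\qquad
h\in[0,1]\,,\quad\theta\in[0,\pi/2]\,.
\]
The area element is $dh\,d\theta$. Let $A_h,B_h\subset[0,\pi/2]$ be the slices of $A$
and $B$, and let $A^*,B^*$ be the sets with slices
\[
A^*_h:=\big(\pi/2-|A_h|,\,\pi/2\big)\,,\qquad B^*_h:=\big(0,\,|B_h|\big)\,.
\]

These sets are $r$-separated. Indeed, suppose that $A_h$ and $B_{h'}$ are nonempty, and
let $\delta$ be their distance in $[0,\pi/2]$. If $\delta>0$, the two slices are
disjoint, and the open interval between a closest pair of points meets neither. So
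$|A_h|+|B_{h'}|+\delta\le\pi/2$. In every case, then, points of $A_h^*$ and $B^*_{h'}$
differ by at least $\delta$. For fixed $h$ and $h'$, the spherical distance is a
non-decreasing function of $|\theta-\theta'|$. It is at least $r$ when
$|\theta-\theta'|=\delta$, which proves the assertion.

Thus the closures of $A^*$ and $B^*$ form a pair in $\mathcal K$. On a slice with $h<1$,
the coordinate $x_0$ is constant and $x_1$ is strictly decreasing in $\theta$. Therefore
$J(A^*,B^*)>J(A,B)$, unless $A=A^*$ and $B=B^*$ up to null sets. By maximality, these
equalities hold. The same argument applies with $(A,x_0)$ and $(B,x_1)$ interchanged.

\medskip
\noindent{\it Step three: anchoring.} Use $(x_0,x_1)$ as coordinates on the interior of
$\Om$. They range over an open quarter disc $D$. By step two, $\partial_01_A\ge0$ and
$\partial_11_A\le0$ in the sense of distributions on $D$. Let $A^\circ\subset D$ be the
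set of points at which $A$ has Lebesgue density one. Since $D$ is convex, averaging
$1_A$ over small discs gives
\[
x\in A^\circ\,,\quad y\in D\,,\quad y_0\ge x_0\,,\quad y_1\le x_1
\qquad\Longrightarrow\qquad y\in A^\circ\,.
\]
Let $A'$ be the closure of $A^\circ$ in $\Om$. Then $A'\subset A$ and $\nu(A')=\nu(A)$.
Define $\alpha$ by $\cos\alpha=\min_{A'}x_0$. If $\cos\alpha<y_0<1$, the implication
above shows that $(y_0,\eta)\in A^\circ$ for all small $\eta>0$. This gives the first
line of \eqref{anchored} for $A'$. The set $B'$ is obtained in the same way.
\end{proof}

\section{Comparison with a lune}\label{sec lune}

We now compare anchored pairs with a family depending on two parameters. For
$\om\in[0,\pi/2]$ set
\[
p_\om:=(\cos\om,-\sin\om,0)\,,\qquad
u_\om(x):=\arccos\big(|x_0|\cos\om-|x_1|\sin\om\big)\,.
\]
The function $u_\om$ is the spherical distance from $p_\om$ to $(|x_0|,|x_1|,|x_2|)$, so
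it is $1$-Lipschitz on $\RP^2$. Hence $\{u_\om\le s\}$ and $\{u_\om\ge s+r\}$ are
$r$-separated. We denote their measures by
\[
a(\om,s):=\nu\big(\Om\cap\{u_\om\le s\}\big)\,,\qquad
b(\om,s):=\nu\big(\Om\cap\{u_\om\ge s+r\}\big)\,.
\]
The values $\om=0$ and $\om=\pi/2$ give caps and bands. Both sets are lenses when
$(\om,s)$ belongs to the open set
\[
\mathcal U:=\big\{(\om,s):\ \om<s<\pi/2\,,\ \ \pi/2-\om<\pi-r-s<\pi/2\big\}\,.
\]

\begin{prop}\label{trichotomy}
Let $(A,B)$ be an anchored $r$-separated pair, with $a=\nu(A)>0$ and $b=\nu(B)>0$. Then
at least one of the following holds:
\begin{enumerate}
\item[(a)] $b\le K_r(a)$;
\item[(b)] $a\le K_r(b)$;
\item[(c)] $a\le a(\om,s)$ and $b\le b(\om,s)$ for some $(\om,s)\in\mathcal U$.
\end{enumerate}
\end{prop}

We use the L\'evy--Schmidt theorem \cite{Schmidt,FLM} in the following form. If two
$r$-separated subsets of $S^2$ have the same areas as caps of radii $s_A,s_B>0$, then
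$s_A+s_B+r\le\pi$. It has a classical extension to lunes.

\begin{lem}\label{lune}
Let $L\subset S^2$ be a closed lune of angle $\psi\le\pi/2$, and set
$\vartheta:=2\psi/\pi$. If $A,B\subset L$ are $r$-separated, with
\[
\nu(A)=\vartheta\,(1-\cos s_A)\,,\qquad \nu(B)=\vartheta\,(1-\cos s_B)\,,\qquad
s_A,s_B\in(0,\pi]\,,
\]
then $s_A+s_B+r\le\pi$.
\end{lem}

\begin{proof}
Take the vertices of $L$ as poles and multiply longitudes by $\pi/\psi$. This maps $L$
onto a hemisphere, multiplies areas by $\pi/\psi$, and does not decrease distances. Add
to each image set its reflection in the boundary of the hemisphere. The resulting sets
are still $r$-separated, and have the areas of caps of radii $s_A$ and $s_B$.
\end{proof}

\begin{lem}\label{side}
Let $A,B\subset\Om$ be $r$-separated sets of positive measure. If $B$ contains the side
$\Om\cap\{x_0=0\}$, then $\nu(B)\le K_r(\nu(A))$.
\end{lem}

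\begin{proof}
Consider the lune $L=\{x_1\ge0,\,x_2\ge0\}$, of angle $\pi/2$. It is convex, and a
geodesic in $L$ from $\Om$ to $L\setminus\Om$ meets the side $\Om\cap\{x_0=0\}$. Hence
$A$ and $B\cup(L\setminus\Om)$ are $r$-separated. If $\nu(A)=1-\cos s$, then Lemma
\ref{lune} gives $\nu(B)+1\le1+\cos(s+r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trichotomy}]
Let $\alpha,\beta$ be as in \eqref{anchored}. If $\beta=\pi/2$, then (a) holds by Lemma
\ref{side}. Symmetrically, (b) holds if $\alpha=\pi/2$. We may thus assume that
$\alpha,\beta<\pi/2$, and define
\[
L:=\big\{x\in S^2:\ 0\le x_2\le x_0\tan\alpha+x_1\tan\beta\big\}\,.
\]
This is a lune with vertices $\pm p_\om$ and angle $\psi$, where
$\om,\psi\in(0,\pi/2)$ are given by
\[
\tan\om=\frac{\tan\alpha}{\tan\beta}\,,\qquad \tan^2\psi=\tan^2\alpha+\tan^2\beta\,.
\]
If $x\in A$, then $x_0\ge\cos\alpha$, and so $x_2\le\sin\alpha\le x_0\tan\alpha$. Hence
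$A\subset L$, and likewise $B\subset L$. The set $L\setminus\Om$ is the disjoint union
of the two triangles
\[
Z_A:=L\cap\{x_1<0\}\subset\{x_0>0\}\,,\qquad Z_B:=L\cap\{x_0<0\}\subset\{x_1>0\}\,.
\]
By \eqref{anchored}, we have $L\cap\{x_1=0\}\subset A$ and $L\cap\{x_0=0\}\subset B$.

We claim that $A\cup Z_A$ and $B\cup Z_B$ are $r$-separated. Otherwise there are points
$x\in A\cup Z_A$ and $y\in B\cup Z_B$ joined by a geodesic of length less than $r$, and
this geodesic lies in $L$. If $x\in Z_A$, then $x_1<0\le y_1$, so the geodesic meets
$L\cap\{x_1=0\}$. After shortening it we may assume that $x\in A$. In the same way we
may then assume that $y\in B$. This contradicts the separation of $A$ and $B$, and
proves the claim.

Set $\vartheta=2\psi/\pi<1$, and define $s,s_B\in(0,\pi]$ by
\[
a+\nu(Z_A)=\vartheta\,(1-\cos s)\,,\qquad b+\nu(Z_B)=\vartheta\,(1-\cos s_B)\,.
\]
Lemma \ref{lune} gives $s+s_B+r\le\pi$. In terms of the functions
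\[
\hat a(\sigma):=\vartheta\,(1-\cos\sigma)-\nu(Z_A)\,,\qquad
\hat b(\sigma):=\vartheta\,\big(1+\cos(\sigma+r)\big)-\nu(Z_B)\,,
\]
we therefore have $a=\hat a(s)$ and $b\le\hat b(s)$.

Next, $\langle x,p_\om\rangle$ is positive on $Z_A$ and negative on $Z_B$. So if
$\pi/2-r\le\sigma\le\pi/2$, the points of $L$ within distance $\sigma$ of $p_\om$ lie in
$\Om\cup Z_A$, and those at distance at least $\sigma+r$ lie in $\Om\cup Z_B$.
Consequently
\begin{equation}\label{cut}
\hat a(\sigma)\le a(\om,\sigma)\,,\qquad \hat b(\sigma)\le b(\om,\sigma)\,,\qquad
\forall\,\sigma\in[\pi/2-r,\pi/2]\,.
\end{equation}
There are now three cases.

\medskip
\noindent{\it Case one: $\pi/2-r<s<\pi/2$.} By \eqref{cut}, $a\le a(\om,s)$ and
$b\le b(\om,s)$. In particular both right-hand sides are positive. On $\Om$ the function
$u_\om$ ranges over $[\om,\om+\pi/2]$, so $\om<s$ and $s+r<\om+\pi/2$. Thus
$(\om,s)\in\mathcal U$, and (c) holds.

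\medskip
\noindent{\it Case two: $s\le\sigma_0:=\pi/2-r$.} The set $\Om\cap\{u_\om\ge\pi/2\}$ has
positive measure and contains the side $\Om\cap\{x_0=0\}$. Moreover
$a(\om,\sigma_0)\ge\hat a(\sigma_0)\ge a>0$. By Lemma \ref{side} and \eqref{cut},
\begin{equation}\label{endpoint}
\hat b(\sigma_0)\le b(\om,\sigma_0)\le K_r\big(a(\om,\sigma_0)\big)
\le K_r\big(\hat a(\sigma_0)\big)\,.
\end{equation}
For $\sigma\in[s,\sigma_0]$ define $\tau$ by $1-\cos\tau=\hat a(\sigma)$. Then
$0<\tau\le\sigma$, because $\vartheta<1$. We have
\begin{equation}\label{slope}
K_r'(1-\cos\tau)=-(\cos r+\sin r\cot\tau)\,,
\end{equation}
and $\hat b'(\sigma)=-(\cos r+\sin r\cot\sigma)\,\hat a'(\sigma)$. Hence
\[
\frac{d}{d\sigma}\Big(\hat b-K_r(\hat a)\Big)
=\hat a'(\sigma)\,\sin r\,(\cot\tau-\cot\sigma)\ge0\,.
\]
Together with \eqref{endpoint}, this yields $b\le\hat b(s)\le K_r(\hat a(s))=K_r(a)$,
which is (a).

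\medskip
\noindent{\it Case three: $s\ge\pi/2$.} Then $s_B\le\pi/2-r$. Case two, with $(A,x_0)$
and $(B,x_1)$ interchanged, gives (b).
\end{proof}

\section{Optimizing over lenses}\label{sec lenses}

It remains to compare the pairs of lenses with one another and with tubes. We first
compute their measures.

Let $0<\om<s<\pi/2$. The circle of radius $s$ about $p_\om$ meets the side
$\Om\cap\{x_1=0\}$ at a point $z$. The triangle with vertices $p_\om$, $(1,0,0)$ and $z$
has a right angle at $(1,0,0)$, a leg of length $\om$, and hypotenuse $s$. Its angles
$\psi$ at $p_\om$ and $\phi$ at $z$ satisfy
\[
\cos\psi=\frac{\tan\om}{\tan s}\,,\qquad \sin\phi=\frac{\sin\om}{\sin s}\,,\qquad
\cos\phi=\cos\om\sin\psi\,.
\]
The set $\Om\cap\{u_\om\le s\}$ is a circular sector of angle $\psi$ and radius $s$ with
this triangle removed. Its area is $\psi(1-\cos s)-(\psi+\phi-\pi/2)$. Hence
\begin{equation}\label{area}
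\begin{gathered}
a(\om,s)=1-\frac2\pi\,(\phi+\psi\cos s)\,,\\
\partial_sa=\frac2\pi\,\psi\sin s\,,\qquad
\partial_\om a=-\frac2\pi\,\sin\psi\sin s\,,
\end{gathered}
\end{equation}
where the last two formulas follow by differentiation. Interchanging $x_0$ and $x_1$
shows that
\begin{equation}\label{swap}
b(\om,s)=a(\pi/2-\om,s')\,,\qquad s'=\pi-r-s\,.
\end{equation}

\begin{lem}\label{jacobian}
The Jacobian of the map $(\om,s)\mapsto(a(\om,s),b(\om,s))$ vanishes at a point of
$\mathcal U$ if and only if $\om=\om(s)$, with $\om(s)$ as in \eqref{critical}. For
every $s\in(\pi/2-r,\pi/2)$ we have $(\om(s),s)\in\mathcal U$, and
\[
a(\om(s),s)=\ell_r(s)\,,\qquad b(\om(s),s)=\ell_r(s')\,.
\]
\end{lem}

\begin{proof}
Let $\bar\psi\in(0,\pi/2)$ be the angle associated with $(\pi/2-\om,s')$, so that
$\cos\bar\psi=\cot\om\cot s'$. By \eqref{area} and \eqref{swap}, the Jacobian is a
nonzero multiple of $\psi\sin\bar\psi-\bar\psi\sin\psi$. Since $\sin\psi/\psi$ is
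strictly decreasing, the Jacobian vanishes exactly when $\psi=\bar\psi$. This is the
condition $\tan^2\om=\tan s/\tan s'$.

If $\om=\om(s)$, then $\tan\om\cot s$ and $\cot\om\cot s'$ both equal
$\sqrt{\cot s\cot s'}$. This number is less than one, because $s+s'>\pi/2$. Hence
$(\om(s),s)\in\mathcal U$ and
\begin{equation}\label{psi}
\cos^2\psi=\cot s\cot s'\,.
\end{equation}
Moreover $\sin^2\om=\sin s\cos s'/\sin r$, which gives $\cos^2\phi=\cot r\cot s$. Now
\eqref{area} yields the first formula. The second follows from \eqref{swap}, since
$\om(s')=\pi/2-\om(s)$.
\end{proof}

We next compare these lenses with caps. Set
\[
\Delta(s):=\ell_r(s')-K_r\big(\ell_r(s)\big)\,,\qquad s_*:=\frac{\pi-r}2\,.
\]

\begin{lem}\label{branch}
If $\Delta(s_*)\le0$, then $\Delta\le0$ on $(\pi/2-r,s_*]$. If $\Delta(s_*)>0$, then
$\Delta$ has exactly one zero $s_1$ in $(\pi/2-r,s_*)$, it is negative on
$(\pi/2-r,s_1)$, and both $\ell_r$ and $\Delta$ are strictly increasing on $[s_1,s_1']$.
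\end{lem}

\begin{proof}
Put $w:=\cos r/\cos(s-s')$, so that $w\in[\cos r,1)$. From \eqref{critical} and
\eqref{psi},
\[
\cos2\om(s)=-\frac{\sin(s-s')}{\sin r}\,,\qquad \cos^2\psi=\frac{1-w}{1+w}\,.
\]
Differentiating the first identity and then using the second, we obtain
\[
\frac{d\om}{ds}=\frac1{\sqrt{1-w^2}}=\frac{1+\cos^2\psi}{2\cos\psi}\,.
\]
Hence \eqref{area} gives
\begin{equation}\label{derivative}
\frac{d\ell_r}{ds}=\frac2\pi\,g(\psi)\sin s\,,\qquad
g(\psi):=\psi-\frac12\,(\tan\psi+\sin\psi\cos\psi)\,.
\end{equation}
We have $g(0)=0$ and $g'(\psi)=\frac12\tan^2\psi\cos2\psi$, and $g\to-\infty$ as
$\psi\to\pi/2$. So $g$ changes sign exactly once on $(0,\pi/2)$, from positive to
negative. The angle $\psi$ is unchanged when $s$ and $s'$ are interchanged, and it
decreases from $\pi/2$ as $s$ runs through $(\pi/2-r,s_*]$. Therefore there is
$\bar s\in(\pi/2-r,s_*]$ such that $d\ell_r/ds$ is negative on $(\pi/2-r,\bar s)$ and
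positive on the possibly empty interval $(\bar s,\bar s')$.

Define $\tau$ by $1-\cos\tau=\ell_r(s)$. Since $\partial_\om a<0$ and
$a(0,s)=1-\cos s$, we have $0<\tau<s$. By \eqref{derivative},
\[
\frac{d}{ds}\,\ell_r(s')=-\frac{\sin s'}{\sin s}\,\frac{d\ell_r}{ds}
=-(\cos r+\sin r\cot s)\,\frac{d\ell_r}{ds}\,.
\]
Together with \eqref{slope}, this gives
\[
\frac{d\Delta}{ds}=\sin r\,(\cot\tau-\cot s)\,\frac{d\ell_r}{ds}\,.
\]
So the derivatives of $\Delta$ and $\ell_r$ have the same sign. Finally, as
$s\downarrow\pi/2-r$, formula \eqref{ell} shows that $\ell_r(s)\to1-\sin r$ and
$\ell_r(s')\to0$. Thus $\Delta$ starts from $0$, decreases strictly up to $\bar s$, and
then increases strictly up to $\bar s'$. All the assertions follow.
\end{proof}

The fixed point of $K_r$ is the number $m_r$ in \eqref{r0}. Indeed, the equation
$1-\cos\tau=\cos(\tau+r)$ reads $2\cos(\tau+r/2)\cos(r/2)=1$, and solving it gives
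$1-\cos\tau=m_r$. Since $K_r$ is decreasing and $s_*'=s_*$, the sign of $\Delta(s_*)$ is
that of
\[
G(r):=\ell_r\Big(\frac{\pi-r}2\Big)-m_r\,.
\]

\begin{lem}\label{threshold}
There is $r_0\in(0,\pi/2)$ such that $G<0$ on $(0,r_0)$ and $G>0$ on $(r_0,\pi/2)$.
\end{lem}

\begin{proof}
Both terms of $G$ tend to $1/2$ as $r\to0$, and to $0$ as $r\to\pi/2$. Write
$c=\cos r$. At $s=s_*$ we have $\om=\pi/4$ and $\psi=\arccos\sqrt{(1-c)/(1+c)}$. Using
\eqref{area} for the first term, we find
\[
\frac{d}{dr}\,\ell_r\Big(\frac{\pi-r}2\Big)=-\frac\psi\pi\cos\frac r2\,,\qquad
\frac{dm_r}{dr}=-\frac{c\,(2+c)}{2(1+c)\sqrt{1+2c}}\,.
\]
Therefore
\[
\frac{dG}{dr}=\frac{\cos(r/2)}\pi\,\big(R(c)-\psi(c)\big)\,,\qquad
R(c):=\frac{\pi\,c\,(2+c)}{\sqrt2\,(1+c)^{3/2}(1+2c)^{1/2}}\,.
\]
At $c=1$ we have $R=\sqrt3\,\pi/4<\pi/2=\psi$. As $c\to0$ we have $R=O(c)$ and
$\psi\sim\sqrt{2c}$. So $G$ is negative near $0$ and positive near $\pi/2$. It remains
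to show that $G$ has at most one zero in $(0,\pi/2)$.

Let $Q(c):=2+3c-c^2/2$, and let primes denote derivatives in $c$. Since
$1/\psi'=(1+c)\sqrt{2c(1-c)}$, a computation gives
\[
\frac{R'}{\psi'}=\frac{\pi\,Q(c)\sqrt{c(1-c)}}{\big((1+c)(1+2c)\big)^{3/2}}\,,
\]
and then
\[
\bigg(c\,\Big(\log\frac{R'}{\psi'}\Big)'\bigg)'
=\frac{(3-2c)\,Q-c\,(3-c)^2}{Q^2}
-\frac1{2(1-c)^2}-\frac3{2(1+c)^2}-\frac3{(1+2c)^2}\,.
\]
The first term on the right is at most $3/Q\le3/2$. The three subtracted terms add up to
at least $2$ if $c\ge1/2$, and to at least $\frac12+\frac23+\frac34$ if $c\le1/2$. So
$\log(R'/\psi')$ is strictly concave as a function of $\log c$, and $R'-\psi'$ has at
most two zeros in $(0,1)$.

Since $R(0)=\psi(0)=0$, Rolle's theorem shows that $R-\psi$ has at most two zeros in
$(0,1)$. Since $G$ vanishes at both endpoints, a second application of Rolle's theorem
shows that $G$ has at most one zero in $(0,\pi/2)$.
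\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{threshold} gives the statement about $r_0$. We say that a point of $\R^2$ is
{\it dominated} by another if both of its coordinates are smaller or equal.

\medskip
\noindent{\it Step one: the candidates.} By \eqref{slope}, $K_r'\le-1/\cos r<-1$ on
$(0,1-\sin r]$, and hence $\widetilde K_r'>-1$. Both functions fix $m_r$. Therefore
\begin{equation}\label{capband}
K_r\ge\widetilde K_r\quad\text{on }[0,m_r]\,,\qquad
K_r\le\widetilde K_r\quad\text{on }[m_r,\cos r]\,.
\end{equation}
If $r\le r_0$, we set $a_1=a_2=m_r$.

If $r>r_0$, we take $s_1$ from Lemma \ref{branch} and set $a_1=\ell_r(s_1)$ and
$a_2=\ell_r(s_1')$. Then $K_r(a_1)=a_2>a_1$, so that $a_1<m_r<a_2<\cos r$. The formula
$\Lambda(\ell_r(s))=\ell_r(s')$, for $s\in[s_1,s_1']$, defines a decreasing involution
$\Lambda$ of $[a_1,a_2]$. By Lemma \ref{branch}, $\Lambda>K_r$ on $(a_1,a_2]$. If
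$a\in[a_1,a_2)$, this inequality at the point $\Lambda(a)$ reads $a>K_r(\Lambda(a))$,
which implies $\Lambda(a)>\widetilde K_r(a)$. Thus
\begin{equation}\label{strict}
\Lambda>\max\{K_r,\widetilde K_r\}\qquad\text{on }(a_1,a_2)\,.
\end{equation}

In both cases, let $\Pi$ be equal to $K_r$ on $(0,a_1]$, to $\Lambda$ on $(a_1,a_2)$, to
$\widetilde K_r$ on $[a_2,\cos r)$, and to $0$ on $[\cos r,1]$. Then $\Pi$ is continuous
and non-increasing. Its positive values are attained by caps, lenses and bands
respectively, so $P_r\ge\Pi$. By \eqref{capband} and \eqref{strict}, the graphs of $K_r$
and $\widetilde K_r$ lie on or below the graph of $\Pi$.

\medskip
\noindent{\it Step two: the upper bound.} Let $A,B\subset\RP^2$ be $r$-separated sets of
positive measure. We prove that $\mu(B)\le\Pi(\mu(A))$. The set
\[
\mathcal S:=\big\{\big(a(\om,s),b(\om,s)\big):\ 0\le\om\le\pi/2\,,\ 0\le s\le\pi\big\}
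\]
is compact, because the level sets of $u_\om$ are null and so $a(\om,s)$ and $b(\om,s)$
are continuous. It contains the points $(a,K_r(a))$ and $(K_r(a),a)$ for
$0\le a\le1-\sin r$. By Propositions \ref{reduction} and \ref{trichotomy}, the point
$(\mu(A),\mu(B))$ is dominated by a point of $\mathcal S$. It is therefore dominated by
a point $(a,b)\in\mathcal S$ that is maximal for domination. Since $\Pi$ is
non-increasing, it suffices to show that $b\le\Pi(a)$.

Apply the two propositions again, this time to a pair of sets with measures $(a,b)$. In
cases (a) and (b) of Proposition \ref{trichotomy} we get $b\le K_r(a)$ or
$b\le\widetilde K_r(a)$, and we are done. In case (c), maximality gives
$(a,b)=(a(\om,s),b(\om,s))$ for some $(\om,s)\in\mathcal U$. The Jacobian must vanish at
$(\om,s)$, since otherwise $(a,b)$ would be an interior point of $\mathcal S$. By Lemma
\ref{jacobian}, $(a,b)=(\ell_r(s),\ell_r(s'))$.

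If $r>r_0$ and $s_1<s<s_1'$, then $b=\Lambda(a)=\Pi(a)$. Otherwise Lemmas \ref{branch}
and \ref{threshold} give $\Delta(\min\{s,s'\})\le0$. This means that $b\le K_r(a)$ or
$a\le K_r(b)$, and again $b\le\Pi(a)$.

Hence $P_r=\Pi$. The last assertion of the theorem follows from \eqref{strict}.
\end{proof}

\section{The failure of tubes in every dimension}\label{sec high}

We now return to $\FP^n$ with $n\ge2$, so that $N\ge3d$. The letter $c$ denotes positive
universal constants, which may change from line to line.

We use the Blaschke--Santal\'o inequality \cite[Section 10.5]{Schneider}. It states that
an origin-symmetric convex body $M\subset\R^N$ and its polar satisfy
$|M|\,|M^\circ|\le|B^N|^2$, where $B^N$ is the unit ball.

\begin{lem}\label{santalo}
If $A,B\subset\FP^n$ are $r$-separated and $r<\pi/2$, then $\mu(A)\,\mu(B)\le\cos^Nr$.
\end{lem}

\begin{proof}
We may assume that $\mu(A)>0$. The closed convex hull $M$ of $A$ in $\F^{n+1}=\R^N$ is
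an origin-symmetric convex body. It contains the cone $[0,1]\cdot A$, of volume
$\mu(A)|B^N|$. The cone $[0,1]\cdot B$, of volume $\mu(B)|B^N|$, is contained in
$(\cos r)\,M^\circ$.
\end{proof}

Fix $1\le j\le n$, and put $k=dj$ and $l=N-k\ge1$. Under $\mu$, the distance $\theta$
from the core of $T_{j,s}$ has density
\[
f(\theta)=c_{k,l}\sin^{k-1}\theta\,\cos^{l-1}\theta\quad\text{on }(0,\pi/2)\,,\qquad
c_{k,l}=\frac{2\,\Gamma(N/2)}{\Gamma(k/2)\,\Gamma(l/2)}\,.
\]
We write $V(s):=\mu(T_{j,s})=\int_0^sf$. The complement of the $r$-neighborhood of
$T_{j,s}$ is $\{\theta\ge s+r\}$. The next lemma controls how fast a tube loses measure
when it shrinks, uniformly in its codimension.

\begin{lem}\label{lipschitz}
If $j\ge2$ and $q:=2d$, then $V^{1/q}$ is Lipschitz on $[0,\pi/2]$ with constant
$3\sqrt N$.
\end{lem}

\begin{proof}
Let $v:=(V^{1/q})'=f\,V^{1/q-1}/q$. We have either $k=q$ or $k\ge q+1$.

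Suppose that $k=q$. The function $f(\theta)/\theta^{q-1}$ is non-increasing and at most
$c_{q,l}$. So $\theta f\le qV$, and
$f^q\le c_{q,l}(\theta f)^{q-1}\le c_{q,l}(qV)^{q-1}$. Since
$c_{q,l}\le2(N/2)^d\le N^d$, we get $v\le\sqrt N$.

Suppose now that $k\ge q+1$, and set
\[
H:=\frac{f'}f=(k-1)\cot\theta-(l-1)\tan\theta\,,\qquad h:=\frac fV\,.
\]
Then $(\log v)'=H-(1-1/q)\,h$ and $h'=h\,(H-h)$. The function $v$ tends to $0$ at
$\theta=0$ and is decreasing near $\pi/2$, so it has an interior maximum point. At that
point $H=(1-1/q)\,h>0$ and $H'\le(1-1/q)\,h'$. These two relations give
\[
-H'\ge\frac{H^2}{q-1}\,.
\]
On the other hand, squaring the definition of $H$ shows that
$(k-1)\cot^2\theta\le H^2/(k-1)+2(l-1)$. The condition $H>0$ gives
$(l-1)\tan^2\theta\le k-1$. Hence
\[
-H'=N-2+(k-1)\cot^2\theta+(l-1)\tan^2\theta\le3N+\frac{H^2}q\,.
\]
It follows that $H^2\le3q(q-1)N$ at the maximum point. There we have
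$v\le h/q=H/(q-1)\le\sqrt{6N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We take $C_0\ge60$, and enlarge it in step one.

\medskip
\noindent{\it Step one: the competitor.} Write $x=(x_0,x_1,x')$ with $x'\in\F^{n-1}$.
For $1\le\lambda\le t$ set
\[
\eta:=\frac{\cot r}{8N}=\frac1{8t\sqrt N}\,,\qquad
A:=\big\{|x_0|\le\eta\,,\ |x_1|\le\lambda\eta\big\}\,,
\]
\[
B:=\Big\{1-\frac1N\le\frac{|y'|}{\cos r}\le1-\frac1{2N}\,,\ \ \lambda|y_1|\le|y_0|\Big\}\,.
\]
If $y\in B$, then
\[
|y_0|^2\le1-\Big(1-\frac2N\Big)\cos^2r=\Big(1+\frac2{t^2}\Big)\sin^2r\le4\sin^2r\,.
\]
So for $x\in A$ and $y\in B$,
\[
|\langle x,y\rangle|\le2\eta\,|y_0|+|y'|
\le\frac{\cos r}{2N}+\Big(1-\frac1{2N}\Big)\cos r=\cos r\,.
\]
Thus $A$ and $B$ are $r$-separated.

Under $\mu$, the vector $z=(x_0,x_1)\in\R^{2d}$ has density
\[
\rho_N\,(1-|z|^2)^{N/2-d-1}\,,\qquad
\rho_N=\frac{\Gamma(N/2)}{\pi^d\,\Gamma(N/2-d)}\ge c\,N^d\,.
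\]
On the set defining $A$ we have $|z|^2\le1/(32N)$, so the density is at least $cN^d$
there. Hence, for a universal constant $c_1\in(0,1)$,
\begin{equation}\label{measure A}
\mu(A)\ge c\,N^d\lambda^d\eta^{2d}\ge c_1\,\lambda^d\,t^{-2d}\,.
\end{equation}

The direction of $(y_0,y_1)$ is uniform on $S^{2d-1}$ and independent of $w=|y'|$. The
condition $\lambda|y_1|\le|y_0|$ has probability at least $\lambda^{-d}/2$. The density
of $w$ is at least $cN^d(1-w^2)^{d-1}w^{N-2d-1}$. On the interval defining $B$, whose
length is $\cos r/(2N)$, we have $1-w^2\ge\sin^2r$ and
$w^{N-2d-1}\ge\frac14\cos^{N-2d-1}r$. Therefore
\begin{equation}\label{measure B}
\mu(B)\ge c\,\lambda^{-d}N^{d-1}\sin^{2d-2}r\,\cos^{N-2d}r
=c\,\lambda^{-d}\,t^{2d-2}\cos^{N-2}r\,.
\end{equation}
If $C_0\ge1/c_1$, then by \eqref{range} there is $\lambda\in[1,t]$ with
$c_1\lambda^dt^{-2d}=a$. For this choice, \eqref{measure A} and \eqref{measure B} give
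$P_r(a)\ge c\cos^{N-2}r/(at^2)$. This is the first estimate of the theorem, provided
$C_0$ is large enough.

\medskip
\noindent{\it Step two: tubes with $j=1$.} The complement of the $r$-neighborhood has
measure at most $\int_r^{\pi/2}f$. If $d=2$, this integral equals $\cos^{N-2}r$. If
$d=1$, then $c_{1,N-1}\le\sqrt N$, and
\[
\int_r^{\pi/2}f\le\frac{\sqrt N}{\sin r}\int_r^{\pi/2}\cos^{N-2}\theta\,\sin\theta\,d\theta
=\frac{N}{N-1}\,\frac{\cos^{N-2}r}t\,.
\]
In both cases it is at most $2t^{d-2}\cos^{N-2}r$.

\medskip
\noindent{\it Step three: tubes with $j\ge2$.} Suppose that $V(s)\ge a$, and that
$B=\{\theta\ge s+r\}$ has positive measure. Let $q=2d$ and
$\delta:=a^{1/q}/(6\sqrt N)$. By Lemma \ref{lipschitz}, $s\ge2\delta$ and
$V(s-\delta)\ge2^{-q}a\ge a/16$.

The sets $T_{j,s-\delta}$ and $B$ are $(r+\delta)$-separated, and $r+\delta<\pi/2$. By
Lemma \ref{santalo} and the concavity of $\log\cos$,
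\[
\mu(B)\le\frac{16}a\,\cos^N(r+\delta)\le\frac{16}a\,e^{-N\delta\tan r}\cos^Nr
=\frac{16}a\,e^{-t\,a^{1/q}/6}\cos^Nr\,.
\]
By \eqref{range}, $a\ge t^{-4}$ and $t\,a^{1/q}\ge60\log t$. Hence
$\mu(B)\le16\,t^{-6}\cos^Nr$, which is smaller than $2t^{d-2}\cos^{N-2}r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
For $1\le\lambda\le t$ consider the following subsets of $\R^m$, which depend only on
$\zeta=(z_1,z_2)$:
\[
A:=\Big\{|z_1|\le\frac1{8t}\,,\ |z_2|\le\frac\lambda{8t}\Big\}\,,\qquad
B:=\big\{t^2+1\le|\zeta|^2\le t^2+2\,,\ \lambda|z_2|\le|z_1|\big\}\,.
\]
If $\xi$ and $\zeta$ are the planar components of points of $A$ and $B$, then
$|\zeta|\le2t$ and $\langle\xi,\zeta\rangle\le|\zeta|/(4t)\le1/2$. So
$|\xi-\zeta|^2\ge|\zeta|^2-1\ge t^2$. Moreover $\gamma(A)\ge c\lambda t^{-2}$ and
$\gamma(B)\ge c\lambda^{-1}e^{-t^2/2}$. Choosing $\lambda$ as in step one above, and
enlarging $C_0$ if necessary, we obtain the first assertion.

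For the second, fix $k$ and $t$, and let $N\to\infty$ with $\F=\R$ and
$\sqrt N\tan r=t$. Then $\sqrt N\,r\to t$ and $\cos^{N-2}r\to e^{-t^2/2}$. Under $\mu$,
the variable $\sqrt N\arcsin|(x_0,\dots,x_{k-1})|$ converges in law to the norm of a
standard Gaussian vector in $\R^k$. Its sublevel and superlevel sets are tubes. Given a
cylinder, or the complement of one, of measure at least $a$, move its radius by
$\varepsilon$ so as to enlarge it. The corresponding tubes then have measure at least
$a$ for $N$ large. Apply Theorem \ref{high} to them, let $N\to\infty$, and then let
$\varepsilon\to0$.
\end{proof}

\begin{rem}\label{boxes}
For fixed $n$ and $\varepsilon:=\cos r\to0$, tubes fail at most scales of $a$. In this
remark, constants may depend on $n$. Let $\eta=\varepsilon/(n+1)$, and choose numbers
$1=\alpha_0\ge\alpha_1\ge\dots\ge\alpha_n=\eta$. The sets
\[
\big\{|x_i|\le\alpha_i\ \text{for all }i\big\}\qquad\text{and}\qquad
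\big\{|y_i|\le\eta/\alpha_i\ \text{for all }i\big\}
\]
are $r$-separated. Their measures are comparable to $\prod_i\alpha_i^d$ and
$\eta^N/\prod_i\alpha_i^d$. Together with Lemma \ref{santalo}, this gives
\[
P_r(\varepsilon^{d\kappa})\asymp\varepsilon^{N-d\kappa}\qquad
\text{for each fixed }\kappa\in(1,n)\,.
\]
If $T_{j,s}$ is $r$-separated from a nonempty set $B$, then $\sin s\le\varepsilon$.
Hence $\mu(T_{j,s})=O(\varepsilon^{dj})$, and likewise $\mu(B)=O(\varepsilon^{N-dj})$.
It follows that
$P_r^\tube(\varepsilon^{d\kappa})=O(\varepsilon^{N-d\lfloor\kappa\rfloor})$. So tubes
lose a positive power of $\varepsilon$ whenever $\kappa$ is not an integer.
\end{rem}

\end{document}
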